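\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Convex Order for Gaussian Matrices and\\ the Hierarchy of Outcomes in Quantum Steering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and G\"uhne found quantum states that can be steered by measurements with three outcomes but not by measurements with two. We prove that this hierarchy is strict at every level. For each $k\geq2$, certain Werner states of local dimension $k+1$ are steerable by projective measurements with $k+1$ outcomes, yet admit a local hidden state model for all POVMs with $k$ outcomes.

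We also determine all levels to first order in the dimension $d$. Uniformly in $2\le k\le d$, the critical noise for $k$-outcome POVMs is $(\phi(k/d)+o(1))/d$, where $\phi(\beta)=\beta^{-2}(\beta+(1-\beta)\log(1-\beta))$. The proofs treat a hidden state model as a transport plan with prescribed barycenters and rest on a convex order inequality for rank-one Gaussian matrices.

\medskip
\noindent\emph{keywords:} quantum steering, Werner states, POVMs, convex order, barycentric transport
\end{abstract}

\section{Introduction}

Since the work of \cite{We89} it is known that the statistics of some entangled states have a classical explanation. \cite{WJD07} recognised his construction as a local hidden state model and called a state \emph{steerable} if it has no such model; see \cite{UCNG20} for a survey. They also showed that, for projective measurements, Werner states of local dimension $d$ are steerable exactly above the visibility $1-1/d$. For general measurements (POVMs), \cite{Ba02} gave a model in a smaller range. The gap was closed by \cite{ZC24} and \cite{Re24} for $d=2$, and recently by \cite{ZCh26} for all $d$.

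Steerability also depends on how many outcomes the measurements may have. \cite{NG20} studied the resulting hierarchy and separated its first two levels: some Werner states are steerable with three outcomes but not with two. Their argument uses that a two-outcome POVM is a mixture of projective measurements. This fails for three or more outcomes, and to our knowledge no higher levels have been separated. The theorem of \cite{KC16}, that some quantum correlations cannot be assembled from $k$-outcome measurements, concerns a fixed set of measurements. To separate two levels of steering, one has to find a state with a single hidden state model for \emph{all} POVMs of the lower level.

In this paper we separate all consecutive levels, and we locate them for Werner states of large dimension.

\subsection{Steering setting}

\begin{setup}\label{setup}
Let $d\geq2$, let $\mathbb F$ be the swap on $\C^d\otimes\C^d$, and consider the Werner states
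\[
\rho_d(\eta)=(1-\eta)\frac{I}{d^2}+\eta\,\frac{I-\mathbb F}{d(d-1)},\qquad \eta\in[0,1].
\]
A $k$-outcome POVM is a tuple $M=(M_a)_{a=1}^k$ of positive semidefinite $d\times d$ matrices, possibly zero, with sum $I$. Outcome $a$ on the first system leaves the second in the unnormalised state $\sigma_\eta(M_a)=\tr_1[(M_a\otimes I)\rho_d(\eta)]$.
\end{setup}

A \emph{local hidden state model} for a class of POVMs consists of a probability $\mu$ and density matrices $\tau_\lambda$, both independent of the measurement, together with response functions $p^M_a\geq0$, $\sum_ap^M_a=1$, such that
\begin{equation}\label{eq:LHS}
\sigma_\eta(M_a)=\int p^M_a(\lambda)\,\tau_\lambda\,\mu(d\lambda)
\end{equation}
for all $M$ in the class and all $a$. We write $\eta_k(d)$ for the supremum of those $\eta$ for which the class of all $k$-outcome POVMs has a model. Adding white noise shows that a model exists for every smaller $\eta$. The results quoted above give
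\begin{equation}\label{eq:chain}
\eta_2(d)\geq\eta_3(d)\geq\dots\geq\eta_d(d)=\eta_{d+1}(d)=\dots=1-\tfrac1d .
\end{equation}
\cite{NG20} showed that $\eta_2(3)=4(1-\sqrt{2/3})>2/3$. They obtained the formula $\eta_2(d)=(d-1)^2\big(1-(1-1/d)^{1/(d-1)}\big)$ for $d\le10^5$ by a numerical check and conjectured it for all $d$.

\subsection{Hierarchy theorems}

Our first result says that each additional outcome reveals new steerable states.

\begin{theorem}\label{thm:strict}
Let $k\geq2$ and $d=k+1$. Then $\eta_k(d)>\eta_{k+1}(d)=1-1/d$. For every $\eta$ strictly between these two values, $\rho_d(\eta)$ is steerable by projective measurements with $k+1$ outcomes and has a local hidden state model for all $k$-outcome POVMs.
\end{theorem}

The second result describes the whole chain \eqref{eq:chain}. It involves the function
\[
\phi(\beta)=\frac{\beta+(1-\beta)\log(1-\beta)}{\beta^2}=\sum_{j\geq0}\frac{\beta^j}{(j+1)(j+2)},\qquad\beta\in[0,1],
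\]
which is continuous and increases from $1/2$ to $1$.

\begin{theorem}\label{thm:asym}
For every $\beta_0\in(0,1)$ there is a constant $C$ such that, whenever $2\le k\le\beta_0d$,
\begin{equation}\label{eq:twosided}
\phi\Big(\frac{k-1}d\Big)\le d\,\big(1-\eta_k(d)\big)\le\phi\Big(\frac kd\Big)+Cd^{-1/4}.
\end{equation}
The left inequality holds for all $2\le k\le d$, and
\begin{equation}\label{eq:limit}
\lim_{d\to\infty}\ \max_{2\le k\le d}\ \big|d\,(1-\eta_k(d))-\phi(k/d)\big|=0 .
\end{equation}
\end{theorem}

The left inequality uses only projective measurements. Thus, for each number of outcomes, POVMs and projective measurements tolerate the same noise to first order.

\begin{remark}
Since $\phi'\geq1/6$, Theorem~\ref{thm:asym} gives $\eta_k(d)>\eta_l(d)$ whenever $2\le k\le\beta_0d$ and $k+1+6Cd^{3/4}<l\le d$. So the chain \eqref{eq:chain} takes at least of order $d^{1/4}$ distinct values. We do not determine $\eta_k(d)$ exactly, and we do not prove that all consecutive levels differ within one dimension. The gap in Theorem~\ref{thm:strict} comes from compactness and is not explicit.
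\end{remark}

\subsection{Barycentric transport formulation}

Equation \eqref{eq:LHS} asks for a coupling of the outcome and the hidden state with prescribed conditional barycenters. Such constraints are dual to convex test functions, as in the theorem of \cite{St65} and in the weak transport theory of \cite{GRST17}. Like \cite{ZCh26}, we take the hidden state to be the direction of a complex Gaussian vector $g$. We therefore need lower bounds on the law of $gg^*$ in the convex order.

For a unit vector $v_i$ write $P_i=v_iv_i^*$ and $\Pi_i=I-P_i$.

\begin{proposition}\label{prop:main}
Let $g$ be a standard complex Gaussian vector in a subspace $L\subseteq\C^d$. Let $v_1,\dots,v_n\in L$ be unit vectors and $w_1,\dots,w_n>0$. Put $T=\sum_iw_iP_i$, $W=\tr T$ and $g_i=\Pi_ig$. Then for every convex Lipschitz function $F$ on the Hermitian matrices and every $t\in[0,\infty]$,
\begin{equation}\label{eq:main}
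\E F(gg^*)\geq\sum_iw_i\int_0^te^{-Ws}\,\E F(g_ig_i^*+sT)\,ds+e^{-Wt}\,\E F(gg^*+tT),
\end{equation}
where the last term is zero for $t=\infty$.
\end{proposition}

The mechanism behind \eqref{eq:main} is that of \cite{ZCh26}: the squared length of a Gaussian coordinate is memoryless, and it can be increased without changing the off-diagonal entries on average. The case $T=I$, $t=\infty$ is a dual form of their construction and already gives $\eta_k(d)\geq1-1/d$. To go beyond this value we analyse the equality case for Theorem~\ref{thm:strict}. For Theorem~\ref{thm:asym} we use general $T$ and finite $t$, followed by two correction steps.

\subsection{Organisation of the paper}

In Section~\ref{sec:steering} we pass from steering to Gaussian matrices and prove the steering inequality that bounds $\eta_k(d)$ from above. In Section~\ref{sec:convex} we prove Proposition~\ref{prop:main} and derive the two theorems from it.

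\section{Steering problem}\label{sec:steering}

For Hermitian matrices we write $\langle A,X\rangle=\tr AX$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. Unless stated otherwise, $g$ is a standard complex Gaussian vector in $\C^d$, so that $\E gg^*=I$.

\subsection{From hidden states to barycenters}

With $c=\eta/(d-1)$, a direct computation gives
\begin{equation}\label{eq:R}
R_\eta(X):=d\,\sigma_\eta(X)=\frac{1+c}{d}\tr(X)\,I-cX .
\end{equation}
The map $R_\eta$ is self-adjoint, preserves the trace and fixes $I$. It is affine in $\eta$ and invertible for $\eta>0$. For a unit vector $v_i$,
\begin{equation}\label{eq:Rrankone}
R_{1-\theta}(P_i)=\frac1d\Big(\theta P_i+\Big(1+\frac{1-\theta}{d-1}\Big)\Pi_i\Big).
\end{equation}

We call a finite tuple $(R_a)$ of Hermitian matrices \emph{attainable} if $R_a=\E[p_a(g)\,gg^*]$ for measurable functions $p_a\geq0$ with $\sum_ap_a=1$. Attainable tuples sum to $I$. They are stable under mixing and under merging of indices, and $(q_aI)$ is attainable for every probability vector $q$.

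Suppose that $(R_\eta(M_a))$ is attainable for every $M$ in some class. Then \eqref{eq:LHS} holds for this class, with $\lambda=g$, $\tau_g=gg^*/|g|^2$, and $\mu$ the Gaussian law weighted by $|g|^2/d$.

For a tuple $A=(A_a)$ of Hermitian matrices put
\[
F_A(X)=\max_a\,\langle A_a,X\rangle,\qquad\Gamma(A)=\E F_A(gg^*).
\]
The following duality is standard; compare \cite{NMVJ18} in the context of steering.

\begin{lemma}\label{lem:dual}
A tuple $(R_a)$ is attainable if and only if $\sum_a\langle A_a,R_a\rangle\le\Gamma(A)$ for all $A$.
\end{lemma}

\begin{proof}
The response functions form a convex weak$^*$ compact set in $L^\infty$. Hence the attainable tuples form a convex compact set. Its support function is $\Gamma$, since $\E\sum_ap_a(g)\langle A_a,gg^*\rangle$ is maximised by choosing a maximising index pointwise.
\end{proof}

Next we reduce the dual problem for all $k$-outcome POVMs to a compact family of tests. Let $\mathcal C_k$ be the set of pairs $(M,B)$, where $M$ is a $k$-outcome POVM and $B=(B_a)_{a=1}^k$ satisfies
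\[
B_a\succeq0,\qquad\det B_a=0,\qquad B_aM_a=0,\qquad\sum_a\tr B_a=1 .
\]
This set is compact. For $c>0$ define the tuple $B^c$ by
\[
B^c_a=B_a-\frac{1+c}{d}\tr(B_a)\,I .
\]

\begin{lemma}\label{lem:reduce}
Let $\eta\in(0,1]$ and $c=\eta/(d-1)$. Assume that $\Gamma(B^c)\geq0$ for all $(M,B)\in\mathcal C_k$. Then $(R_\eta(N_a))$ is attainable for every $k$-outcome POVM $N$.
\end{lemma}

\begin{proof}
Fix $A$, and let $M$ maximise
\[
\sum_a\langle A_a,R_\eta(N_a)\rangle=\sum_a\langle R_\eta(A_a),N_a\rangle
\]
over all $k$-outcome POVMs $N$. By semidefinite duality \citep{Ho73,YKL75} there is a Hermitian $Y$ such that $Y\succeq R_\eta(A_a)$ and $(Y-R_\eta(A_a))M_a=0$ for all $a$, and the maximum equals $\tr Y$. By Lemma~\ref{lem:dual} it suffices to show that $\Gamma(A)\geq\tr Y$.

Put $B_a=(Y-R_\eta(A_a))/c$. From \eqref{eq:R} we get $R_\eta(B_a^c)=-cB_a=R_\eta(A_a)-Y$. Hence $A_a=B^c_a+R_\eta^{-1}(Y)$, and $\Gamma(A)=\Gamma(B^c)+\tr Y$.

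For each $a$ with $M_a=0$, replace $B_a$ by some $B_b$ with $M_b\neq0$. This does not increase $\Gamma(B^c)$, and afterwards all $B_a$ are singular. Now either $B=0$, or a positive multiple of $B$ forms a pair in $\mathcal C_k$ with $M$. In both cases $\Gamma(B^c)\geq0$.
\end{proof}

\subsection{A steering inequality}

The next proposition extends the averaging argument of \cite{WJD07}, which is the case $n=d$.

\begin{proposition}\label{prop:steer}
Let $1\le n\le d$. Consider the projective measurements that consist of $n$ mutually orthogonal rank-one projections and, if $n<d$, the projection onto their common kernel. If $\rho_d(\eta)$ has a local hidden state model for these measurements, then $1-\eta\geq\phi(n/d)/d$.
\end{proposition}

\begin{proof}
Put $\beta=n/d$ and let $s\in[0,1/n]$. Take orthonormal vectors $v_1,\dots,v_n$, and let $p_1,\dots,p_n$ be the responses belonging to $P_1,\dots,P_n$. By \eqref{eq:LHS} and \eqref{eq:Rrankone},
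\[
\int p_i\,d\mu=\frac1d,\qquad\int p_i\,\langle P_i,\tau_\lambda\rangle\,d\mu=\frac{1-\eta}{d^2}.
\]
Therefore
\[
\beta\Big(s-\frac{1-\eta}d\Big)=\sum_{i\le n}\int p_i\,\big(s-\langle P_i,\tau_\lambda\rangle\big)\,d\mu\le\int\Big(s-\min_{i\le n}\,\langle P_i,\tau_\lambda\rangle\Big)^+d\mu .
\]
We average the right-hand side over Haar distributed $(v_i)$. The averaged integrand is convex and unitarily invariant in $\tau_\lambda$, so it is at most its value at a pure state. For a pure state the minimum exceeds $x\le1/n$ with probability $(1-nx)^{d-1}$. Hence
\[
\beta\Big(s-\frac{1-\eta}d\Big)\le s-\frac{1-(1-ns)^d}{nd}.
\]
Choose $s=y/n$ with $y=1-(1-\beta)^{1/(d-1)}$. Rearranging gives
\[
1-\eta\geq\frac{\beta-(1-\beta)(d-1)y}{\beta^2d}.
\]
For $\beta=1$ this is the claim. For $\beta<1$ the claim follows from $(d-1)y\le-\log(1-\beta)$.
\end{proof}

\section{Convex order for Gaussian matrices}\label{sec:convex}

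\subsection{The basic inequality}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Mollification preserves convexity and approximates $F$ uniformly. We may thus assume that $F$ is $C^1$ with bounded gradient.

Fix $i$ and write $g=\sqrt S\,e^{\mathrm i\vartheta}v_i+g_i$. Here $S$ is standard exponential, $\vartheta$ is uniform on the circle, and $S,\vartheta,g_i$ are independent. Define
\[
H(s,r)=\E F\big(g_ig_i^*+sP_i+r(e^{\mathrm i\vartheta}v_ig_i^*+e^{-\mathrm i\vartheta}g_iv_i^*)\big).
\]
This function is convex and even in $r$, so $\partial_rH\geq0$ for $r\geq0$. Hence $h(s)=H(s,\sqrt s)$ satisfies $h'(s)\geq(\partial_sH)(s,\sqrt s)$. Since $|h'(s)|$ is bounded by a multiple of $1+s^{-1/2}$, we can integrate by parts against $e^{-s}$ and obtain
\begin{equation}\label{eq:onedir}
\E\langle\nabla F(gg^*),P_i\rangle\le\int_0^\infty e^{-s}h'(s)\,ds=\E F(gg^*)-\E F(g_ig_i^*).
\end{equation}
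Apply \eqref{eq:onedir} to $F(\cdot+sT)$, multiply by $w_i$ and sum over $i$. For $\Phi(s)=\E F(gg^*+sT)$ this yields
\[
\Phi'(s)\le W\Phi(s)-\sum_iw_i\,\E F(g_ig_i^*+sT).
\]
Multiplying by $e^{-Ws}$ and integrating over $[0,t]$ gives \eqref{eq:main}. As $\Phi$ grows at most linearly, we may let $t\to\infty$.
\end{proof}

\subsection{The equality case}

\begin{lemma}\label{lem:equality}
If $k<d$ and $(M,B)\in\mathcal C_k$, then $\Gamma(B^{1/d})>0$.
\end{lemma}

\begin{proof}
Write $A=B^{1/d}$, that is, $A_a=B_a-\frac{d+1}{d^2}\tr(B_a)I$. Assume for contradiction that $\Gamma(A)\le0$.

Consider any decomposition $M_a=\sum_{i:\,a(i)=a}w_iP_i$ of the nonzero effects into rank-one terms with $w_i>0$. Each $v_i$ lies in the range of $M_{a(i)}$, so $B_{a(i)}v_i=0$. Proposition~\ref{prop:main} with $T=I$ and $t=\infty$ gives
\begin{align*}
\Gamma(A)&\geq\sum_iw_i\int_0^\infty e^{-sd}\,\E F_A(g_ig_i^*+sI)\,ds\\
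&\geq\sum_iw_i\int_0^\infty e^{-sd}\,\E\langle A_{a(i)},g_ig_i^*+sI\rangle\,ds
=\sum_i\frac{w_i}d\Big\langle A_{a(i)},\Pi_i+\frac Id\Big\rangle=0 .
\end{align*}
The last equality holds because $\langle B_{a(i)},\Pi_i+I/d\rangle=(1+1/d)\tr B_{a(i)}$ and $\tr(\Pi_i+I/d)=d$.

So the second inequality is an equality. The difference of its integrands is continuous and nonnegative, and $g_i$ has full support in $v_i^\perp$. Hence $F_A(xx^*+sI)=\langle A_{a(i)},xx^*+sI\rangle$ for all $x\perp v_i$ and $s\geq0$.

Every unit vector $v$ in the range of $M_a$ occurs in some decomposition, since $M_a\succeq\epsilon vv^*$ for small $\epsilon>0$. For every such $v$ and every index $b$ we therefore have
\begin{equation}\label{eq:rigid}
x^*(A_a-A_b)x+s\tr(A_a-A_b)\geq0\qquad\text{for all }x\perp v,\ s\geq0 .
\end{equation}
In particular, $\tr A_a=\max_b\tr A_b$ whenever $M_a\neq0$.

As $k<d$, some effect $M_a$ has rank at least two. Then every $x\in\C^d$ is orthogonal to a unit vector in its range, and \eqref{eq:rigid} gives $A_a\succeq A_b$ for all $b$. If $M_b\neq0$, the two traces agree, so $A_b=A_a$. Since $\tr A_b=-\tr(B_b)/d$, this implies $B_b=B_a$. It follows that
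\[
B_a=\sum_bB_aM_b=\sum_bB_bM_b=0 .
\]
Thus $A_a=0$, and $A_b\preceq0$ for all $b$. This means $\|B_b\|\le\frac{d+1}{d^2}\tr B_b$. On the other hand $B_b$ is singular, so $\|B_b\|\geq\frac1{d-1}\tr B_b$. As $\frac1{d-1}>\frac{d+1}{d^2}$, all $B_b$ vanish. This contradicts $\sum_b\tr B_b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The map $(c,B)\mapsto\Gamma(B^c)$ is continuous and $\mathcal C_k$ is compact. By Lemma~\ref{lem:equality} there is $c\in(1/d,1/(d-1))$ with $\Gamma(B^c)>0$ on $\mathcal C_k$. Lemma~\ref{lem:reduce} then gives $\eta_k(d)\geq(d-1)c>1-1/d$.

By Proposition~\ref{prop:steer} with $n=d$, basis measurements steer $\rho_d(\eta)$ for every $\eta>1-1/d$, and they have $d=k+1$ outcomes.

For completeness we recall why $\eta_l(d)\geq1-1/d$ for all $l$, as shown by \cite{ZCh26}. If $\sum_iw_iP_i=I$, then Proposition~\ref{prop:main} and Lemma~\ref{lem:dual} show that the matrices $\frac{w_i}d(\Pi_i+I/d)=R_{1-1/d}(w_iP_i)$ form an attainable tuple. Every POVM arises from such a rank-one POVM by merging indices.
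\end{proof}

\begin{remark}
The map $X\mapsto R_\eta(X)^{\mathsf T}$ is unital and completely positive, because its Choi matrix is a multiple of $\rho_d(\eta)$. Attainable tuples are post-processings of one fixed POVM, and conversely a common parent POVM yields a model \eqref{eq:LHS}. So for every $k\geq2$ the proof gives a channel that makes all $k$-outcome POVMs jointly measurable, but not all $(k+1)$-outcome projective measurements.
\end{remark}

\subsection{Correcting barycenters}

The construction for Theorem~\ref{thm:asym} produces the required barycenters only approximately. The errors will be removed by mixing in one of two tuples that stay attainable under perturbation. Both rely on the following estimate.

\begin{lemma}\label{lem:L1}
For every Hermitian $D$ and real $b$ we have $\E|g^*Dg+b|\geq\|D\|_2/6$.
\end{lemma}

\begin{proof}
The variable $Q=g^*Dg-\tr D$ is a linear combination of independent centred exponentials, with the eigenvalues of $D$ as coefficients. Hence $\E Q^2=\|D\|_2^2$ and $\E Q^4\le9\|D\|_2^4$. H\"older's inequality gives $\E|Q|\geq\|D\|_2/3$. As $Q$ is centred, $\E|Q|\le2\,\E|Q+b'|$ for every real $b'$.
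\end{proof}

\begin{lemma}\label{lem:noise}
Let $q$ be a probability vector. Let $H_a$ be Hermitian with $\sum_aq_aH_a=0$ and $\|H_a\|_2\le1/12$. Then $(q_a(I+H_a))$ is attainable.
\end{lemma}

\begin{proof}
Using $\max(x,y)=\frac12(x+y)+\frac12|x-y|$ and Lemma~\ref{lem:L1}, we get
\[
\Gamma(A)\geq\sum_{a,b}q_aq_b\,\E\max(g^*A_ag,\,g^*A_bg)\geq\sum_aq_a\tr A_a+\frac1{12}\sum_{a,b}q_aq_b\|A_a-A_b\|_2 .
\]
The last term dominates $\sum_{a,b}q_aq_b\langle A_a-A_b,H_a\rangle=\sum_aq_a\langle A_a,H_a\rangle$. Now apply Lemma~\ref{lem:dual}.
\end{proof}

Lemma~\ref{lem:noise} mixes in white noise, which is too expensive for our largest errors. The second tuple is much closer to the target.

Let $d\geq3$ and $\sum_iw_iP_i=I$ with $w_i>0$. Put
\[
\pi_i=\frac{w_i}d,\qquad\kappa_{ij}=|v_i^*v_j|^2,\qquad q_{ij}=\frac{w_j(1-\kappa_{ij})}{d-1}.
\]
If $\kappa_{ij}<1$, let $Q_{ij}$ be the projection onto the line through $\Pi_iv_j$. Then $\Pi_{ij}=\Pi_i-Q_{ij}$ is the projection onto $\{v_i,v_j\}^\perp$. Pairs with $\kappa_{ij}=1$ have $q_{ij}=0$ and are omitted from sums weighted by $q_{ij}$. We have
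\begin{equation}\label{eq:q}
\sum_jq_{ij}=1,\qquad\sum_jq_{ij}Q_{ij}=\frac{\Pi_i}{d-1},\qquad\pi_iq_{ij}=\pi_jq_{ji}.
\end{equation}
Finally, define
\[
J_{ij}=\frac Id+\frac{\Pi_i+\Pi_j}{2(d-1)},\qquad V_i=\sum_jq_{ij}(\Pi_{ij}+J_{ij}).
\]

\begin{lemma}\label{lem:pair}
Let $H_{ij}$ be Hermitian matrices with $H_{ij}=-H_{ji}=\Pi_{ij}H_{ij}\Pi_{ij}$ and $\|H_{ij}\|_2\le1/6$. Then the matrices $\pi_i\big(V_i+\sum_jq_{ij}H_{ij}\big)$ form an attainable tuple.
\end{lemma}

\begin{proof}
Fix $A=(A_i)$ and write $g_{ij}=\Pi_{ij}g$. We use Proposition~\ref{prop:main} twice with $t=\infty$, each time followed by Jensen's inequality in $s$. The first time we take $T=I$. The second time we work in $L=v_i^\perp$, with the directions $\Pi_iv_j$ and the weights $w_j(1-\kappa_{ij})$, so that $T=\Pi_i$. This gives
\[
\Gamma(A)\geq\sum_{i,j}\pi_iq_{ij}\,\E F_A\Big(g_{ij}g_{ij}^*+\frac Id+\frac{\Pi_i}{d-1}\Big)\geq\sum_{i,j}\pi_iq_{ij}\,\E F_A\big(g_{ij}g_{ij}^*+J_{ij}\big).
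\]
The last step uses convexity and the symmetry of $\pi_iq_{ij}$ and $g_{ij}$ in $i,j$.

In the term $(i,j)$ we bound $F_A$ from below by $\max(\langle A_i,\cdot\rangle,\langle A_j,\cdot\rangle)$. Lemma~\ref{lem:L1} and symmetry then yield
\[
\Gamma(A)\geq\sum_i\pi_i\langle A_i,V_i\rangle+\frac1{12}\sum_{i,j}\pi_iq_{ij}\,\|\Pi_{ij}(A_i-A_j)\Pi_{ij}\|_2 .
\]
The last term dominates
\[
\frac12\sum_{i,j}\pi_iq_{ij}\langle A_i-A_j,H_{ij}\rangle=\sum_{i,j}\pi_iq_{ij}\langle A_i,H_{ij}\rangle ,
\]
and Lemma~\ref{lem:dual} applies.
\end{proof}

The next lemma identifies errors that Lemma~\ref{lem:pair} can nearly cancel. From here on, $O(\cdot)$ applied to matrices and vectors refers to the operator norm and the Euclidean norm, and $O_2(\cdot)$ refers to the Hilbert--Schmidt norm. Note that a matrix of size $O(d^{-2})$ is $O_2(d^{-3/2})$.

\begin{lemma}\label{lem:residual}
Let $E_i$ be Hermitian matrices with $\sum_iw_iE_i=0$, $E_i=O(d^{-1})$ and $E_iv_i=O(d^{-2})$, uniformly in $i$. Then, uniformly in $i$,
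\[
\sum_jq_{ij}\,\Pi_{ij}(E_i-E_j)\Pi_{ij}=E_i+O_2(d^{-5/4}).
\]
\end{lemma}

\begin{proof}
Let $e=\max_j\|E_j\|=O(d^{-1})$. If $D_j$ are Hermitian with $\|D_j\|\le e$, then by \eqref{eq:q} the matrix $\sum_jq_{ij}Q_{ij}D_jQ_{ij}$ lies between $\pm e\,\Pi_i/(d-1)$. It is therefore $O(d^{-2})$.

Expanding $\Pi_{ij}=\Pi_i-Q_{ij}$ and using \eqref{eq:q}, we find
\[
\sum_jq_{ij}\Pi_{ij}E_i\Pi_{ij}=\Big(1-\frac2{d-1}\Big)\Pi_iE_i\Pi_i+O(d^{-2})=E_i+O(d^{-2}).
\]
In the same way, with $Z=\sum_jq_{ij}Q_{ij}E_j\Pi_i$,
\[
\sum_jq_{ij}\Pi_{ij}E_j\Pi_{ij}=\Pi_i\Big(\sum_jq_{ij}E_j\Big)\Pi_i-Z-Z^*+O(d^{-2}).
\]
Since $\sum_jw_jE_j=0$ and $\sum_jw_j\kappa_{ij}=1$, we have
\[
\sum_jq_{ij}E_j=-\frac1{d-1}\sum_jw_j\kappa_{ij}E_j=O(d^{-2}).
\]
It remains to bound $Z$. It is an average of matrices of rank at most one and norm at most $e$, so its trace norm is at most $e$. For unit vectors $x,y$, the Cauchy--Schwarz inequality and \eqref{eq:q} give
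\[
|x^*Zy|\le e\sum_jq_{ij}|Q_{ij}x|\le e\,(d-1)^{-1/2}.
\]
The square of the Hilbert--Schmidt norm is at most the product of the trace norm and the operator norm. Hence $\|Z\|_2^2\le e^2(d-1)^{-1/2}$, that is, $Z=O_2(d^{-5/4})$.
\end{proof}

\subsection{Models for a bounded number of outcomes}

In a POVM with $k$ outcomes, the largest eigenvalues of the effects sum to at most $k$. The idea is to serve the corresponding eigenvectors first, so that they receive the small values of $s$ in \eqref{eq:main}. The next lemma describes the result. Put $\psi(\beta)=-\log(1-\beta)/\beta$.

\begin{lemma}\label{lem:twostage}
Let $(v_i)$ be finitely many unit vectors with weights $w_i>0$, not necessarily forming a POVM. Let $\mathcal L$ be a nonempty proper subset of the indices, and put
\[
T=\sum_{i\in\mathcal L}w_iP_i,\qquad N=\sum_{i\notin\mathcal L}w_iP_i,\qquad m=\sum_iw_i,\qquad\beta=\frac{\tr T}m .
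\]
Define
\begin{equation}\label{eq:K}
K_i=\frac{\phi(\beta)}m\,T\quad(i\in\mathcal L),\qquad K_i=\frac1m\Big(\psi(\beta)\,T+\frac N{1-\beta}\Big)\quad(i\notin\mathcal L).
\end{equation}
Then the matrices $\frac{w_i}m(\Pi_i+K_i)$ form an attainable tuple.
\end{lemma}

\begin{proof}
Fix $A=(A_i)$. Put $W=\beta m$ and $t=\psi(\beta)/m$, so that $e^{-Wt}=1-\beta$. Apply Proposition~\ref{prop:main} to $F_A$ and the indices in $\mathcal L$, up to time $t$. Then apply it to $F_A(\cdot+tT)$ and the remaining indices, up to time $\infty$. In the $i$-th term bound $F_A$ from below by $\langle A_i,\cdot\rangle$. This gives
\begin{align*}
\Gamma(A)\geq{}&\sum_{i\in\mathcal L}w_i\int_0^te^{-Ws}\langle A_i,\Pi_i+sT\rangle\,ds\\
&+(1-\beta)\sum_{i\notin\mathcal L}w_i\int_0^\infty e^{-(1-\beta)ms}\langle A_i,\Pi_i+tT+sN\rangle\,ds .
\end{align*}
We have $\int_0^te^{-Ws}ds=1/m$ and $\int_0^tse^{-Ws}ds=\phi(\beta)/m^2$. So the right-hand side equals $\sum_i\frac{w_i}m\langle A_i,\Pi_i+K_i\rangle$, and Lemma~\ref{lem:dual} applies.
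\end{proof}

\begin{proposition}\label{prop:model}
For every $\beta_0\in(0,1)$ there are $C$ and $d_0$ with the following property. If $d\geq d_0$, $k\le\beta_0d$ and $\eta=1-\phi(k/d)/d-Cd^{-5/4}$, then $(R_\eta(M_a))$ is attainable for every $k$-outcome POVM $M$.
\end{proposition}

\begin{proof}
All implied constants depend only on $\beta_0$, and $d$ is large in terms of $\beta_0$. Discard the zero effects and take spectral decompositions
\[
M_a=\sum_{i\in\mathcal I_a}w_iP_i,\qquad0<w_i\le1 .
\]
The projections within one $\mathcal I_a$ are mutually orthogonal. Let $\mathcal L$ contain exactly one index of largest weight from each $\mathcal I_a$. In the notation of Lemma~\ref{lem:twostage} we have $m=d$, $T+N=I$ and $0<\beta\le k/d\le\beta_0$. Put
\[
\theta=\frac{\phi(\beta)}d,\qquad\theta_*=\frac1{(1-\beta)d},\qquad
\theta_i=\begin{cases}\theta,&i\in\mathcal L,\\ \theta_*,&i\notin\mathcal L.\end{cases}
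\]
Since $\psi(\beta)\le1/(1-\beta)$, the matrices \eqref{eq:K} satisfy $0\preceq K_i\preceq\theta_iI$. We call a family $(S_i)$ \emph{feasible} if $(\pi_iS_i)$ is attainable, where $\pi_i=w_i/d$. Every feasible family satisfies $\sum_i\pi_iS_i=I$.

\medskip\noindent\emph{Step 1: a feasible family for which $v_i$ is almost an eigenvector.}
Define
\[
\delta_i=\theta_i-v_i^*K_iv_i\in[0,\theta_*],\qquad w_i'=(1-\delta_i)w_i,\qquad v_i'=\frac{v_i+\Pi_iK_iv_i}{|v_i+\Pi_iK_iv_i|}.
\]
We mark by primes the quantities of Lemma~\ref{lem:twostage} for these data and the same set $\mathcal L$. Then
\begin{equation}\label{eq:Pprime}
P_i'=P_i+\Pi_iK_iP_i+P_iK_i\Pi_i+O(d^{-2}).
\end{equation}
On $\mathcal L$ all $K_i$ equal one matrix $K$. Therefore
\[
\sum_{i\in\mathcal L}w_i\Pi_iKP_i=KT-\sum_{i\in\mathcal L}w_i(v_i^*Kv_i)P_i=O(d^{-1}).
\]
Moreover $0\preceq\sum_{i\in\mathcal L}w_i\delta_iP_i\preceq\theta_*I$, and the terms of size $O(d^{-2})$ carry total weight at most $d$. It follows that $T'=T+O(d^{-1})$. The same argument gives $N'=N+O(d^{-1})$.

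We also have $m'=d+O(1)$ and $\beta'=\beta+O(d^{-1})$. As $\phi$ and $\psi$ are Lipschitz on $[0,(1+\beta_0)/2]$, we conclude that $K_i'=K_i+O(d^{-2})$.

Now mix the tuple from Lemma~\ref{lem:twostage} for the primed data, with weight $m'/d$, and the tuple $\big(\frac{w_i\delta_i}{d-m'}I\big)$, with weight $1-m'/d$. If $m'=d$, the second tuple is not needed. We obtain the feasible family
\[
S_i=(1-\delta_i)(\Pi_i'+K_i')+\delta_iI .
\]
By \eqref{eq:Pprime} and the choice of $\delta_i$,
\begin{equation}\label{eq:S}
S_i=\theta_iP_i+\Pi_i+\Pi_iK_i\Pi_i+O(d^{-2}).
\end{equation}

\medskip\noindent\emph{Step 2: redistribution within each outcome.}
Let
\[
U_i=\theta P_i+\Big(1+\frac{1-\theta}{d-1}\Big)\Pi_i .
\]
By \eqref{eq:Rrankone}, $\sum_{i\in\mathcal I_a}\pi_iU_i=R_{1-\theta}(M_a)$. For $i\in\mathcal I_a$ define
\[
\hat U_i=\begin{cases}U_i+(\theta_*-\theta)P_i,&i\notin\mathcal L,\\[1mm]
U_i-(\theta_*-\theta)\displaystyle\sum_{l\in\mathcal I_a\setminus\{i\}}\frac{w_l}{w_i}P_l,&i\in\mathcal L.\end{cases}
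\]
The modifications cancel within each $\mathcal I_a$, so
\begin{equation}\label{eq:Usum}
\sum_{i\in\mathcal I_a}\pi_i\hat U_i=R_{1-\theta}(M_a).
\end{equation}
In the case $i\in\mathcal L$, the $P_l$ are orthogonal to each other and to $P_i$, and $w_l\le w_i$. Hence in both cases $\hat U_i=\Pi_i+O(d^{-1})$ and $\hat U_iv_i=\theta_iv_i$. Together with \eqref{eq:S} and \eqref{eq:Usum}, this shows that $E_i=\hat U_i-S_i$ satisfies all assumptions of Lemma~\ref{lem:residual}.

\medskip\noindent\emph{Step 3: first correction.}
We have $\|E_i\|_2=O(d^{-1/2})$. Let $\epsilon=C_1d^{-1/2}$ with $C_1$ sufficiently large. Then
\[
H_{ij}=\frac{1-\epsilon}\epsilon\,\Pi_{ij}(E_i-E_j)\Pi_{ij}
\]
is admissible in Lemma~\ref{lem:pair}. So the family
\[
\tilde S_i=(1-\epsilon)S_i+\epsilon\Big(V_i+\sum_jq_{ij}H_{ij}\Big)
\]
is feasible, and Lemma~\ref{lem:residual} gives
\[
\tilde S_i=(1-\epsilon)\hat U_i+\epsilon V_i+O_2(d^{-5/4}).
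\]
From \eqref{eq:q} and $0\preceq\sum_jq_{ij}P_j\preceq I/(d-1)$ we get
\[
V_i=\Pi_i+\frac Id+\frac{P_i}{2(d-1)}+O(d^{-2}).
\]
Thus $V_i-U_i$ is the sum of a multiple of $P_i$ of size $O(d^{-1})$ and a matrix of size $O(d^{-2})$. In particular, $\epsilon V_i=\epsilon U_i+O_2(d^{-3/2})$.

Put $q_a=\tr(M_a)/d=\sum_{i\in\mathcal I_a}\pi_i$. Merging the indices in each $\mathcal I_a$ and using \eqref{eq:Usum}, we obtain an attainable tuple of the form
\begin{equation}\label{eq:almost}
R_{1-\theta}(M_a)+q_a\Delta_a,\qquad\Delta_a=O_2(d^{-5/4}).
\end{equation}
Both this tuple and $(R_{1-\theta}(M_a))$ sum to $I$, so $\sum_aq_a\Delta_a=0$.

\medskip\noindent\emph{Step 4: second correction.}
Let $\zeta=Cd^{-5/4}$ with $C$ sufficiently large. Then $H_a=-\frac{1-\zeta}\zeta\Delta_a$ is admissible in Lemma~\ref{lem:noise}. Mix \eqref{eq:almost}, with weight $1-\zeta$, and $(q_a(I+H_a))$, with weight $\zeta$. The errors cancel exactly, and the resulting attainable tuple is
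\[
(1-\zeta)R_{1-\theta}(M_a)+\zeta q_aI=R_{(1-\zeta)(1-\theta)}(M_a).
\]
Finally, $(1-\zeta)(1-\theta)\geq1-\theta-\zeta\geq\eta$, because $\beta\le k/d$ and $\phi$ is increasing. Mixing once more with $(q_aI)=(R_0(M_a))$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
For $2\le k\le d$, the left inequality in \eqref{eq:twosided} is Proposition~\ref{prop:steer} with $n=k-1$. The right inequality is Proposition~\ref{prop:model}, after enlarging $C$ to cover $d<d_0$.

For $\beta_0d<k\le d$, the bound $\eta_k(d)\geq1-1/d$ gives $d(1-\eta_k(d))\le1$. Since $\phi$ is increasing and uniformly continuous, the upper limit of the maximum in \eqref{eq:limit} is therefore at most $1-\phi(\beta_0)$. Letting $\beta_0\to1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barrett(2002)]{Ba02}
Barrett, J. (2002). Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality. \emph{Phys. Rev. A}, 65:042302.

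\bibitem[Gozlan et~al.(2017)]{GRST17}
Gozlan, N., Roberto, C., Samson, P.-M., and Tetali, P. (2017). Kantorovich duality for general transport costs and applications. \emph{J. Funct. Anal.}, 273:3327--3405.

\bibitem[Holevo(1973)]{Ho73}
Holevo, A.~S. (1973). Statistical decision theory for quantum systems. \emph{J. Multivariate Anal.}, 3:337--394.

\bibitem[Kleinmann and Cabello(2016)]{KC16}
Kleinmann, M. and Cabello, A. (2016). Quantum correlations are stronger than all nonsignaling correlations produced by $n$-outcome measurements. \emph{Phys. Rev. Lett.}, 117:150401.

\bibitem[Nguyen and G\"uhne(2020)]{NG20}
Nguyen, H.~C. and G\"uhne, O. (2020). Some quantum measurements with three outcomes can reveal nonclassicality where all two-outcome measurements fail to do so. \emph{Phys. Rev. Lett.}, 125:230402.

\bibitem[Nguyen et~al.(2018)]{NMVJ18}
Nguyen, H.~C., Milne, A., Vu, T., and Jevtic, S. (2018). Quantum steering with positive operator valued measures. \emph{J. Phys. A}, 51:355302.

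\bibitem[Renner(2024)]{Re24}
Renner, M.~J. (2024). Compatibility of generalized noisy qubit measurements. \emph{Phys. Rev. Lett.}, 132:250202.

\bibitem[Strassen(1965)]{St65}
Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439.

\bibitem[Uola et~al.(2020)]{UCNG20}
Uola, R., Costa, A.~C.~S., Nguyen, H.~C., and G\"uhne, O. (2020). Quantum steering. \emph{Rev. Mod. Phys.}, 92:015001.

\bibitem[Werner(1989)]{We89}
Werner, R.~F. (1989). Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model. \emph{Phys. Rev. A}, 40:4277--4281.

\bibitem[Wiseman et~al.(2007)]{WJD07}
Wiseman, H.~M., Jones, S.~J., and Doherty, A.~C. (2007). Steering, entanglement, nonlocality, and the Einstein--Podolsky--Rosen paradox. \emph{Phys. Rev. Lett.}, 98:140402.

\bibitem[Yuen et~al.(1975)]{YKL75}
Yuen, H.~P., Kennedy, R.~S., and Lax, M. (1975). Optimum testing of multiple hypotheses in quantum detection theory. \emph{IEEE Trans. Inform. Theory}, 21:125--134.

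\bibitem[Zhang and Chen(2026)]{ZCh26}
Zhang, Y.-X. and Chen, J.-L. (2026). Exact POVM steering bound for high-dimensional Werner states. arXiv:2612.03902.

\bibitem[Zhang and Chitambar(2024)]{ZC24}
Zhang, Y. and Chitambar, E. (2024). Exact steering bound for two-qubit Werner states. \emph{Phys. Rev. Lett.}, 132:250201.

\end{thebibliography}
\end{document}
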